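\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.41cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries\filcenter}{\thesection}{1em}{}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\cX{{\mathcal X}}
\def\aa{{\mathfrak a}}
\def\bb{{\mathfrak b}}
\def\Go{{\Gamma^\circ}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
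\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf A UNIQUENESS CRITERION FOR INVARIANT STATES\\[2mm] ON NONCOMMUTATIVE TORI}\\[6mm]
Claude. Autonomous unpublished manuscript\\[6mm]
\end{center}

\begin{abstract}
Let $\Theta$ be any real skew-symmetric form on $\Z^d$ and let $\Gamma$ be any group of integer matrices which preserves the product of the associated noncommutative torus. We give a necessary and sufficient condition, in terms of rational linear algebra, for the trace state to be the only $\Gamma$-invariant state. In particular, for a hyperbolic matrix in $\SL(2,\Z)$ with eigenvalue $\lambda$, acting on the rotation algebra with parameter $\theta$, the trace is the only invariant state if and only if $\theta\notin\Q(\lambda)$.
\end{abstract}

\section*{Introduction}

A compact group acting ergodically on a unital $C^*$-algebra leaves exactly one state invariant, and this state is a trace \cite{HLS}. For noncompact groups ergodicity says much less. A hyperbolic automorphism of the ordinary torus, for instance, has a wealth of invariant measures. Deforming the torus can destroy all of them except the Haar measure, which survives as the trace state $\tau$, and it is natural to ask exactly when this happens.

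Two kinds of results are known. The first concerns the full symplectic group. Bambozzi, Murro and Pinamonti \cite{BMP} proved that, if $\sigma$ is a non-degenerate integral skew-symmetric form on $\Z^{2g}$ and $\hbar$ is irrational, then $\tau$ is the only $\Sp(\Z^{2g},\sigma)$-invariant state on the torus with cocycle $e^{2\pi i\hbar\sigma}$. Bambozzi and Murro \cite{BM} extended this to other abelian groups, again for the full symplectic group. The second concerns a single hyperbolic matrix in $\SL(2,\Z)$ with eigenvalue $\lambda$. Here $\tau$ is the only invariant state for almost every value of the deformation parameter $\theta$, by work of Narnhofer, St{\o}rmer and Thirring \cite{NST,NT}, see also \cite[Section 11.5]{NS}. On the other hand, the system is asymptotically abelian for certain $\theta\in\Q(\lambda)$, see \cite{BNS,Nar,Nes}.

In this paper we settle the uniqueness question for every dimension $d$, every real skew-symmetric form $\Theta$ and every subgroup $\Gamma$ of $\Sp(\Z^d,\Theta)$. Theorem \ref{thm:main} states that an invariant state other than $\tau$ exists if and only if $\Q^d$ contains an \emph{exceptional} subspace. This is a minimal invariant subspace for a certain subgroup of finite index, on which $\Theta$ coincides with a rational form either along all the unbounded directions or, when the group acts virtually through one hyperbolic matrix, along the expanding directions. For a hyperbolic matrix in $\SL(2,\Z)$ the parameters without uniqueness are exactly the elements of $\Q(\lambda)$. In the setting of \cite{BMP}, for an arbitrary subgroup of $\Sp(\Z^{2g},\sigma)$, they form either the whole real line or a finite union of number fields. They reduce to $\Q$ for every strongly irreducible subgroup, which contains the theorem of \cite{BMP} as a special case.

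The main observation is that an invariant state with $\omega(W_v)\neq0$ exhibits the commutation phases along the orbit of $v$ as quotients of matrix coefficients of unitary representations. This forces the orbits of certain points of the classical torus to stay near the origin almost all the time. For a cyclic group we rule out infinitely many excursions by combining Helson's translation lemma with the theorem of F.~and M.~Riesz, an idea which comes from the theory of idempotent measures, see \cite[Chapters 3 and 8]{Rudin}. For a non-abelian group we also use a drift argument in the manner of Eskin and Margulis \cite{EM}. In the opposite direction, the invariant states are built from the classical quasi-free states and from noncommutative Riesz products. The latter construction rests on the same lacunarity and decay of commutators as the work of Narnhofer \cite{Nar} and Neshveyev \cite{Nes} on the K-property.

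Section 1 introduces the algebras and the exceptional subspaces, and contains the linear algebra that we need. In Section 2 we state the main theorem with its corollaries. We then construct the invariant states (Propositions \ref{prop:gauss} and \ref{prop:riesz}), and finally we show that a state different from $\tau$ produces an exceptional subspace (Propositions \ref{prop:regular}, \ref{prop:cyclic} and \ref{prop:walk}).

\section{Algebraic noncommutative tori}

Let $d\geq1$ and let $\Theta$ be a skew-symmetric bilinear form on $\R^d$, possibly degenerate. We write $e(t)=e^{2\pi it}$.

\begin{defn}
The \emph{algebraic noncommutative torus} $\cA_\Theta$ is the $*$-algebra with linear basis $\{W_m\}_{m\in\Z^d}$ and operations
\[
W_m^*=W_{-m},\qquad W_mW_n=e^{\pi i\Theta(m,n)}W_{m+n}.
\]
We denote by $\Sp(\Z^d,\Theta)$ the group of all $\gamma\in\GL(d,\Z)$ such that $\Theta(\gamma m,\gamma n)-\Theta(m,n)\in2\Z$ for all $m,n\in\Z^d$. It acts on $\cA_\Theta$ by the $*$-automorphisms $\Phi_\gamma(W_m)=W_{\gamma m}$.
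\end{defn}

The generators satisfy
\begin{equation}\label{eq:comm}
W_mW_n=e(\Theta(m,n))\,W_nW_m .
\end{equation}
The algebras of \cite{BMP} correspond to $\Theta=2\hbar\sigma$. The rotation algebra with parameter $\theta$ corresponds to $d=2$ and $\Theta(m,n)=\theta(m_1n_2-m_2n_1)$.

From now on $\Gamma$ is a subgroup of $\Sp(\Z^d,\Theta)$, and $\Go$ is its intersection with the identity component of its Zariski closure. The group $\Go$ has finite index in $\Gamma$. Each of its subgroups of finite index is Zariski dense in it, and so has the same invariant subspaces. The word \emph{invariant}, applied to a subspace, refers to $\Go$ unless another group is named. A \emph{minimal subspace} is a nonzero invariant subspace $V\subset\Q^d$ on which $\Go$ acts irreducibly over $\Q$.

\begin{notation}\label{notation}
Given a minimal subspace $V$, we put $\Lambda=V\cap\Z^d$ and $V_\R=V\otimes\R$, and we call $\Gamma_V$ the image of $\Go$ in $\GL(V)$. The representation on $V_\R$ is completely reducible. We denote by $V_u$ the sum of its irreducible subspaces on which $\Gamma_V$ is unbounded, so that $\Gamma_V$ is bounded on $V_\R/V_u$. An element $\gamma$ gives a decomposition
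\[
V_\R=V^+(\gamma)\oplus V^0(\gamma)\oplus V^-(\gamma)
\]
according to its eigenvalues of modulus $>1$, $=1$ and $<1$. It is \emph{hyperbolic on $V$} if $V^0(\gamma)=0$.

The space of linear forms on $V_\R$ is denoted by $U$. The forms which are rational, respectively integral, on $\Lambda$ make up $U_\Q$, respectively $U_\Z$. For $x\in U$ we write $x\gamma=x\circ\gamma$.
\end{notation}

We say that $x\in U$ is \emph{rational along} a subspace $E\subset V_\R$ if it coincides on $E$ with an element of $U_\Q$. We say that $\Theta$ is rational along $E$ if this holds for $\Theta(u,\cdot)$ for every $u\in V$. Equivalently, there is a bilinear form $R:V\times V\to\Q$, not necessarily skew-symmetric, whose real extension equals $\Theta$ on $V_\R\times E$.

\begin{defn}\label{def:exc}
A minimal subspace $V$ is \emph{exceptional} if at least one of the following holds:
\begin{itemize}
\item[(E1)] $\Theta$ is rational along $V_u$;
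\item[(E2)] $\Gamma_V$ is virtually cyclic and contains an element $A$, hyperbolic on $V$, such that $\Theta$ is rational along $V^+(A)$.
\end{itemize}
\end{defn}

Condition (E1) is automatic when $\Gamma_V$ is finite, since then $V_u=0$. For the rest of this section we fix a minimal subspace $V$.

\begin{lemma}\label{lem:rational}
If $q\in U_\Q$ vanishes on a nonzero invariant subspace $E\subset V_\R$, then $q=0$.
\end{lemma}
\begin{proof}
The rational forms vanishing on $E$ make up a proper invariant subspace of $U_\Q$, and $U_\Q$ is irreducible because $V$ is.
\end{proof}

\begin{lemma}\label{lem:burnside}
Let $F$ be a finite-dimensional complex vector space, let $L\subset\GL(F)$ be an irreducible unbounded group and let $\gamma\in\GL(F)$. Then some element of $L\gamma$ has an eigenvalue of modulus $>1$.
\end{lemma}
\begin{proof}
By Burnside's theorem there are $l_i\in L$ such that the $l_i\gamma$ form a basis of $\End(F)$. If the claim fails, then $|\operatorname{tr}(l\,l_i\gamma)|\leq\dim F$ for all $l\in L$ and all $i$. As the trace form is non-degenerate, $L$ is bounded.
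\end{proof}

We now describe $V_\R$ in more detail. Let $G$ be the Zariski closure of $\Gamma_V$. It is connected, and it is reductive because it acts faithfully and completely reducibly.

Suppose first that $\Gamma_V$ is abelian. It generates a number field $K\subset\End(V)$, over which $V$ has dimension one, and it consists of units of $K$. Thus $V_\R\cong\bigoplus_\nu K_\nu$, where $\nu$ runs over the archimedean places. Putting $\ell_\nu(\gamma)=\log|\gamma|_\nu$, we have
\begin{equation}\label{eq:places}
V_u=\bigoplus_{\ell_\nu\neq0}K_\nu,\qquad V^+(\gamma)=\bigoplus_{\ell_\nu(\gamma)>0}K_\nu .
\end{equation}
The homomorphism $\ell=(\ell_\nu)_\nu$ has finite kernel and discrete image.

If $\Gamma_V$ is virtually cyclic and $A\in\Gamma_V$ has infinite order, then $\langle A\rangle$ is Zariski dense in $G$, so $\Gamma_V$ is abelian and the above applies. The subspaces $V^\pm(A)$ and $V^0(A)$ are then invariant. The first two are nonzero, they do not depend on $A$ up to interchange, and
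\begin{equation}\label{eq:rankone}
V_u=V^+(A)\oplus V^-(A).
\end{equation}

Suppose next that $\Gamma_V$ is not abelian. Its commutator subgroup $\Delta$ is Zariski dense in the nontrivial connected semisimple group $G'=[G,G]$, and $G=Z(G)G'$. We write
\begin{equation}\label{eq:Delta}
V_\R=V'\oplus V'',
\end{equation}
where $V'$, respectively $V''$, is the sum of the $\Delta$-irreducible subspaces on which $\Delta$ is bounded, respectively unbounded. Both are invariant, since $\Delta$ is normal. Moreover $V''\neq0$, since $\Delta$ is infinite and preserves $\Lambda$.

The next proposition passes from the expanding subspaces of single elements to the whole of $V_u$.

\begin{prop}\label{prop:glue}
Assume that $\Gamma_V$ is not virtually cyclic. Let $x\in U$ be rational along $V^+(\gamma)$ for every $\gamma\in\Gamma_V$. If $\Gamma_V$ is not abelian, assume also that $x$ is rational along $V''$. Then $x$ is rational along $V_u$.
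\end{prop}
\begin{proof}
Let $\Gamma_V$ be abelian. Then $\ell(\Gamma_V)$ is a lattice in a real vector space of dimension at least two, whose dual is spanned by the $\ell_\nu$. By \eqref{eq:places} and Lemma \ref{lem:rational}, for each $\nu$ with $\ell_\nu\neq0$ there is a unique $q_\nu\in U_\Q$ equal to $x$ on $K_\nu$. If $\ell_\nu$ and $\ell_{\nu'}$ are linearly independent, both are positive at some $\gamma$, and so $q_\nu=q_{\nu'}$. If they are nonzero and proportional, some $\ell_{\nu''}$ is independent of each of them. Hence all the $q_\nu$ coincide.

Let $\Gamma_V$ be non-abelian. After subtracting a rational form we may assume that $x$ vanishes on $V''$. It suffices to show that $x$ vanishes on every $\Gamma_V$-irreducible subspace $E\subset V'$ on which $\Gamma_V$ is unbounded.

Lemma \ref{lem:burnside}, applied to an unbounded irreducible summand of $E\otimes\C$, gives $\gamma\in\Gamma_V$ with $E\cap V^+(\gamma)\neq0$. For $\delta\in\Delta$ we have $(\delta\gamma)^{-n}\in\Delta\gamma^{-n}$, and $\Delta$ is bounded on $E$. Therefore
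\[
E\cap V^+(\delta\gamma)=\{w\in E\mid \gamma^{-n}w\to0\text{ as }n\to+\infty\}
\]
does not depend on $\delta$. The coset $\Delta\gamma$ is stable under conjugation by $\Gamma_V$, so this nonzero subspace is invariant. Thus $E\subset V^+(\delta\gamma)$ for all $\delta\in\Delta$.

Choose $q_\delta\in U_\Q$ equal to $x$ on $V^+(\delta\gamma)$. These forms agree on $E$, so by Lemma \ref{lem:rational} they are all equal to one form $q$. This form vanishes on the invariant subspace
\[
E_1=\sum_{\delta\in\Delta}\big(V''\cap V^+(\delta\gamma)\big).
\]
Let $F\subset V''\otimes\C$ be irreducible under $\Gamma_V$. The centre of $G$ acts on $F$ by scalars, so $\Delta$ is irreducible on $F$, and it is unbounded there. Lemma \ref{lem:burnside} shows that $E_1\neq0$. By Lemma \ref{lem:rational} we get $q=0$, and hence $x$ vanishes on $E$.
\end{proof}

\section{Invariant states}

A \emph{state} on $\cA_\Theta$ is a linear functional $\omega$ with $\omega(W_0)=1$ and $\omega(\aa^*\aa)\geq0$ for all $\aa$. In its GNS representation the $W_m$ are unitary. Hence $|\omega(W_m)|\leq1$, and the states on $\cA_\Theta$ are the restrictions of the states on its universal $C^*$-completion.

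\begin{defn}
A state $\omega$ is \emph{$\Gamma$-invariant} if $\omega\circ\Phi_\gamma=\omega$ for all $\gamma\in\Gamma$.
\end{defn}

The trace state, given by $\tau(W_m)=0$ for $m\neq0$, is always invariant. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Theta$ be a real skew-symmetric form on $\Z^d$ and let $\Gamma$ be a subgroup of $\Sp(\Z^d,\Theta)$. Then $\tau$ is the only $\Gamma$-invariant state on $\cA_\Theta$ if and only if no minimal subspace of $\Q^d$ is exceptional.
\end{thm}

Before the proof we make the criterion explicit in the two settings discussed in the introduction.

\begin{cor}\label{cor:symplectic}
Let $\sigma$ be a non-degenerate integral skew-symmetric form on $\Z^{2g}$ and let $\Gamma\subset\GL(2g,\Z)$ be a group preserving $\sigma$. Let $\cE(\Gamma)$ be the set of $\hbar\in\R$ for which $\cA_{2\hbar\sigma}$ has a $\Gamma$-invariant state other than $\tau$.
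\begin{itemize}
\item[(i)] If a subgroup of finite index in $\Gamma$ preserves a nonzero $\sigma$-isotropic subspace of $\Q^{2g}$, then $\cE(\Gamma)=\R$.
\item[(ii)] Otherwise $\cE(\Gamma)$ is a finite union of real number fields of degree at most $2g$.
\item[(iii)] If every subgroup of finite index is irreducible on $\R^{2g}$, in particular if $\Gamma$ is Zariski dense in the symplectic group of $\sigma$, then $\cE(\Gamma)=\Q$.
\end{itemize}
\end{cor}
\begin{proof}
In case (i) the isotropic subspace contains a minimal subspace, which satisfies (E1) for every $\hbar$.

In case (ii) let $V$ be minimal. The radical of $\sigma|_V$ is invariant and proper, so $\sigma|_V$ is non-degenerate. Also $V_u\neq0$, for otherwise $G$ is finite and connected, and $V$ is a line. Every rational bilinear form on $V$ can be written as $2\sigma(\cdot,M\cdot)$ with $M\in\End(V)$. Hence $2\hbar\sigma$ is rational along a nonzero subspace $E\subset V_\R$ if and only if $\hbar$ belongs to
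\[
K(E)=\{t\in\R\mid \text{some }M\in\End(V)\text{ acts on }E\text{ as multiplication by }t\}.
\]
This is a finite-dimensional $\Q$-subalgebra of $\R$, that is, a number field. Its elements are eigenvalues of rational matrices of size $\dim V$, so its degree is at most $2g$. At most three subspaces $E\subset V_\R$ occur in Definition \ref{def:exc}, and their fields depend only on the isomorphism class of the representation $V$. By the Jordan--H\"older theorem there are finitely many such classes.

In case (iii) we have $V=\Q^{2g}$ and $V_u=\R^{2g}$, so $K(V_u)=\Q$. Condition (E2) cannot hold, since $V^+(A)$ would be a proper nonzero invariant subspace.
\end{proof}

\begin{cor}\label{cor:rotation}
Let $\Gamma\subset\SL(2,\Z)$ act on the rotation algebra with parameter $\theta$.
\begin{itemize}
\item[(i)] If $\Gamma$ is not virtually cyclic, $\tau$ is the only invariant state if and only if $\theta\notin\Q$.
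\item[(ii)] If $\Gamma$ is virtually cyclic and contains a hyperbolic matrix $A$ with eigenvalue $\lambda$, then $\tau$ is the only invariant state if and only if $\theta\notin\Q(\lambda)$.
\item[(iii)] In the remaining cases $\tau$ is never the only invariant state.
\end{itemize}
\end{cor}
\begin{proof}
A subgroup of $\SL(2,\Z)$ preserving a real line is virtually cyclic, so (i) follows from Corollary \ref{cor:symplectic}(iii). In case (ii) the only minimal subspace is $V=\Q^2$, and $K(V_u)=\Q$. The fields $K(V^\pm(A))$ contain $\lambda$ and have degree at most two, so they equal $\Q(\lambda)$. In case (iii) a subgroup of finite index is trivial or generated by a unipotent matrix. It fixes a rational line, and Corollary \ref{cor:symplectic}(i) applies.
\end{proof}

\begin{rmk}
Hyperbolicity cannot be dropped from (E2). Let $A$ preserve $\sigma$ on $\Z^4$, and let its characteristic polynomial be the minimal polynomial of a Salem number $\lambda$. Then $\Q^4$ is minimal. A rational matrix acting as a scalar on $V_u$ commutes with $A$ by Lemma \ref{lem:rational}, so it is a polynomial in $A$ taking the same value at $\lambda$ and $\lambda^{-1}$. It follows that $\cE(\langle A\rangle)$ is $\Q(\lambda+\lambda^{-1})$ and not $\Q(\lambda)$. This reflects the absence of nonzero homoclinic points for such automorphisms, see \cite{LS}.
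\end{rmk}

We turn to the proof of Theorem \ref{thm:main}, starting with the construction of states. If $\omega$ is invariant under a subgroup $\Gamma_1$ of finite index $I$, and $\Gamma$ is the disjoint union of the cosets $\Gamma_1g_i$ with $g_1=1$, then
\begin{equation}\label{eq:average}
\overline\omega(W_m)=\frac1I\sum_{i=1}^I\omega(W_{g_im})
\end{equation}
defines a $\Gamma$-invariant state. We will have to make sure that this average differs from $\tau$.

\begin{prop}\label{prop:gauss}
If a minimal subspace $V$ satisfies {\rm(E1)}, there is a $\Gamma$-invariant state other than $\tau$.
\end{prop}
\begin{proof}
We first find a rational bilinear form $R$ on $V$ such that $\Xi=\Theta-R$ vanishes whenever one of its arguments lies in $V_u$. If $V_u=0$, take $R=0$. Otherwise take the form $R$ given by (E1), so that $\Xi$ vanishes on $V_\R\times V_u$. For $\gamma\in\Go$, the form $\Xi(\gamma\cdot,\gamma\cdot)-\Xi$ is rational and vanishes on $V_\R\times V_u$, so it is zero by Lemma \ref{lem:rational}. Thus $u\mapsto\Xi(u,\cdot)$ is an equivariant map from $V_\R$ to the bounded representation $(V_\R/V_u)^*$. Such a map vanishes on $V_u$, as required.

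Taking skew-symmetric parts, we get $\Theta=R'+S$ on $V_\R$, where $R'$ is rational and $S$ comes from a skew-symmetric form on $V_\R/V_u$. Let $p$ be the pullback to $V_\R$ of a $\Go$-invariant inner product on $V_\R/V_u$, scaled so that the Hermitian form $p-\pi iS$ is positive semidefinite. Choose $N\geq1$ such that $R'$ takes even integer values on $N\Lambda$, and put
\[
\omega(W_m)=\begin{cases}e^{-p(m,m)/2}&\text{if }m\in N\Lambda,\\0&\text{otherwise.}\end{cases}
\]
The kernel $\omega(W_m^*W_n)$ is block diagonal with respect to the cosets of $N\Lambda$ in $\Z^d$. For $m_0\in\Z^d$ and $m,n\in N\Lambda$ we have
\[
\omega(W_{m_0+m}^*W_{m_0+n})=\overline{a_m}\,a_n\,e^{p(m,n)-\pi iS(m,n)},\qquad a_n=e^{-p(n,n)/2-\pi i\Theta(m_0,n)} .
\]
This is positive semidefinite by the Schur product theorem. So $\omega$ is a $\Go$-invariant state. Its values on the generators are nonnegative, and positive on $N\Lambda$. The average \eqref{eq:average} is therefore different from $\tau$.
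\end{proof}

\begin{prop}\label{prop:riesz}
If a minimal subspace $V$ satisfies {\rm(E2)}, there is a $\Gamma$-invariant state other than $\tau$.
\end{prop}
\begin{proof}
Replacing $A$ by a positive power, we may assume that it has an eigenvalue $\lambda$ with $|\lambda|\geq3$. Let $y$ be a nonzero complex linear form with $yA=\lambda y$, and let $R$ be a rational form equal to $\Theta$ on $V_\R\times V^+(A)$. Choose $v\in\Lambda$ with $y(v)\neq0$ and, after multiplying it by an integer, with $R(v,\Lambda)\subset\Z$. Put $v_j=A^jv$ for $j\in\Z$.

Since $A$ is hyperbolic, $(\Theta-R)(v,v_l)$ decays exponentially as $l\to+\infty$. Hence the numbers $\rho_l=e(\Theta(v_l,v))$ satisfy
\[
C:=\sum_{l\geq1}|1-\rho_l|<\infty .
\]
Moreover, there is no nontrivial relation $\sum_jc_jv_j=0$ with finitely many nonzero integers $|c_j|\leq2$. Indeed, applying $y$ gives $\sum_jc_j\lambda^j=0$, and the last nonzero term is larger in modulus than the sum of the others.

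For $0<t<1$ and $N\geq1$ set $X_j=W_{v_j}$ and
\[
\bb_N=(1+t^2)^{-N/2}(1+tX_1)\cdots(1+tX_N),\qquad \omega_N(\aa)=\tau(\bb_N^*\aa\,\bb_N).
\]
Expand $\bb_N$ in the monomials $X^\epsilon=X_1^{\epsilon_1}\cdots X_N^{\epsilon_N}$ with $\epsilon\in\{0,1\}^N$. The number $\tau((X^{\epsilon'})^*W_mX^\epsilon)$ has modulus one if $m=\sum_j(\epsilon'_j-\epsilon_j)v_j$, and vanishes otherwise. In the first case $m$ determines $\epsilon'-\epsilon$, by the absence of relations. It follows that $\omega_N$ is a state, and that $|\omega_N(W_m)|\leq t^k$ if $\epsilon'-\epsilon$ has $k$ nonzero entries. In particular
\begin{equation}\label{eq:small}
|\omega_N(W_m)|\leq t^2\qquad\text{for }m\notin\{0\}\cup\{\pm v_j\mid j\in\Z\}.
\end{equation}
If $m=v_j$ with $1\leq j\leq N$, then $\epsilon'$ is obtained from $\epsilon$ by changing $\epsilon_j$ from $0$ to $1$. By \eqref{eq:comm} we have $X_jX^\epsilon=\prod_{i<j}\rho_{j-i}^{\epsilon_i}\,X^{\epsilon'}$, so
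\[
\omega_N(X_j)=\frac{t}{1+t^2}\prod_{l=1}^{j-1}\frac{1+t^2\rho_l}{1+t^2}.
\]
The product is within $Ct^2$ of $1$. For all sufficiently small $t$ we thus have $\operatorname{Re}\omega_N(X_j)\geq t/2$, uniformly in $j$ and $N$.

Let $\gamma\in\Go$ restrict to $A$, and let $\omega$ be a pointwise limit point of the states $\frac1N\sum_{j=1}^N\omega_N\circ\Phi_\gamma^j$. It is $\Phi_\gamma$-invariant and vanishes on $W_m$ for $m\notin V$. So it is invariant under
\[
\Gamma_1=\{g\in\Go\mid g|_V\in\langle A\rangle\},
\]
whose index $I$ in $\Gamma$ is finite and independent of $t$. We have $\operatorname{Re}\omega(W_{\pm v_j})\geq t/2$ for all $j$, and $\omega$ satisfies \eqref{eq:small}. The average \eqref{eq:average} then satisfies
\[
I\operatorname{Re}\overline\omega(W_v)\geq t/2-(I-1)t^2,
\]
which is positive for small $t$.
\end{proof}

For the converse we recall some standard harmonic analysis. For a countable group $H$, let $B(H)$ be the algebra of coefficients $h\mapsto\langle T_h\xi,\eta\rangle$ of unitary representations $T$. It is stable under translations and complex conjugation. Each representation splits into the closed span of its finite-dimensional subrepresentations and a weakly mixing complement, and a coefficient splits accordingly as $f=f^a+f^w$. This decomposition depends only on $f$. The tensor product of a weakly mixing representation with any other one is weakly mixing. Consequently:
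\begin{itemize}
\item[(B1)] $f\mapsto f^a$ is an algebra homomorphism, which commutes with translations and conjugation;
\item[(B2)] $f^a$ extends continuously to the Bohr compactification of $H$;
\item[(B3)] $|f^w|^2$ is a coefficient of a representation without nonzero invariant vectors.
\end{itemize}
For $H=\Z$, the elements of $B(\Z)$ are the transforms $\hat\mu(n)=\int\zeta^n\,d\mu(\zeta)$ of complex measures on the circle, and $\hat\mu^a$ is the transform of the discrete part of $\mu$. By Wiener's lemma,
\begin{itemize}
\item[(B4)] if $f\in B(\Z)$ tends to $0$ as $n\to+\infty$, or as $n\to-\infty$, then $f^a=0$.
\end{itemize}

We call $\cN\subset H$ \emph{negligible} if its indicator function is bounded above by a coefficient of a unitary representation without nonzero invariant vectors. The mean ergodic theorem has two consequences for such a set. If $H=\Z$, the proportion of $\cN$ in an interval tends to $0$ as the length grows, uniformly in the position of the interval. If $\kappa$ is a probability measure whose support generates $H$, then
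\begin{equation}\label{eq:negligible}
\frac1N\sum_{n=0}^{N-1}\kappa^{*n}(\cN)\longrightarrow0 .
\end{equation}

\begin{defn}
A function $\beta$ on $H$ with $|\beta|=1$ is \emph{regular} if there is $f\in B(H)$ such that $\beta f\in B(H)$ and $f^a$ does not vanish at the identity. If $V$ is a minimal subspace and $H$ is a subgroup of $\Go$, a form $x\in U$ is \emph{$H$-regular} if $h\mapsto e(x(hw))$ is regular for every $w\in\Lambda$.
\end{defn}

By (B1), the regular functions form a group under multiplication, and finitely many of them admit a common $f$. The following proposition is the only step of the converse which involves the state.

\begin{prop}\label{prop:regular}
Let $\omega$ be a $\Gamma$-invariant state with $\omega(W_v)\neq0$ for some $v\neq0$. Let $V$ be a minimal subspace contained in the rational span $V_1$ of $\Go v$. Then for every subgroup $H\subset\Go$ there is $N\geq1$ such that $N\Theta(u,\cdot)\in U$ is $H$-regular for all $u\in\Lambda$.
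\end{prop}
\begin{proof}
Let $\xi$ be the cyclic vector of the GNS representation of $\omega$. The formula $T_hW_m\xi=W_{hm}\xi$ defines a unitary representation of $H$. Let $Q$ be the projection onto the closed span of its finite-dimensional subrepresentations.

Call a pair $(u,w)$ of vectors of $\Lambda_1=V_1\cap\Z^d$ \emph{good} if $h\mapsto e(\Theta(u,hw))$ is regular. When one entry is fixed, the good values of the other form a group. Consider
\[
f(h)=\omega(W_u^*W_{hw})=\langle T_hW_w\xi,W_u\xi\rangle .
\]
By \eqref{eq:comm},
\[
e(\Theta(u,hw))f(h)=\omega(W_{hw}W_u^*)=\overline{\langle T_hW_{-w}\xi,W_{-u}\xi\rangle},
\]
which belongs to $B(H)$. Thus $(u,w)$ is good whenever $\langle QW_w\xi,QW_u\xi\rangle\neq0$.

For $g\in\Go$ put $\eta_g=QW_{gv}\xi$. Then $\|\eta_g\|\leq1$ and $\langle\eta_g,\xi\rangle=\omega(W_v)$. Let
\[
S_g=\{g'\in\Go\mid\langle\eta_{g'},\eta_g\rangle\neq0\},\qquad Y=\{g\in\Go\mid S_g\text{ is not Zariski dense in }\Go\}.
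\]
The Zariski closure of $\Go$ is irreducible, so a finite union of non-dense subsets is not dense. If $Y$ were dense, we could choose $g_1,g_2,\ldots\in Y$ with $g_{k+1}\notin S_{g_1}\cup\dots\cup S_{g_k}$. The vectors $\eta_{g_k}$ would be pairwise orthogonal, and Bessel's inequality would give $\sum_k|\omega(W_v)|^2\leq1$, which is absurd. Hence $Y$ is not dense, and its complement is dense.

We can therefore choose $g_1,\dots,g_k\notin Y$ such that the vectors $u_i=g_iv$ span $V_1$. For each $i$ the set $S_{g_i}v$ spans $V_1$, so the $w$ for which $(u_i,w)$ is good form a subgroup of finite index in $\Lambda_1$. It follows that $(N_1u,N_1w)$ is good for some $N_1\geq1$ and all $u,w\in\Lambda_1$. Take $N=N_1^2$.
\end{proof}

We now fix a minimal subspace $V$ and study its regular forms. Given a norm on $U$, we write $|x|=\dist(x,U_\Z)$.

\begin{lemma}\label{lem:periods}
Let $x$ be $H$-regular and let $\delta>0$. Consider the elements $k\in H$ such that $z=xk-x$ is $H$-regular and $\{h\in H\mid |zh|>\delta\}$ is negligible. They generate a subgroup of finite index in $H$.
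\end{lemma}
\begin{proof}
Let $(w_j)$ be a basis of $\Lambda$ and put $\beta_j(h)=e(x(hw_j))$. Choose $f\in B(H)$ such that $f_j=\beta_jf\in B(H)$ for all $j$ and $2a:=|f^a(1)|>0$. By (B2) there is a finite set $J\subset H$ such that, for every $h$, some $b\in J$ satisfies $|f^a(hb)|>a$.

Let $0<\epsilon<a/2$. Again by (B2), the set of $k$ such that
\[
\sup_h|\varphi^a(kh)-\varphi^a(h)|<\epsilon\qquad\text{for all }\varphi\in\{f,f_1,f_2,\dots\}
\]
has finitely many translates covering $H$, so it generates a subgroup of finite index. Fix such a $k$ and put $z=xk-x$. Then $e(z(hw_j))=\beta_j(kh)\overline{\beta_j(h)}$. Multiplying by $f(kh)\overline{f(h)}$ shows that $z$ is regular, because $f^a(k)\overline{f^a(1)}\neq0$.

Let $\cN$ be the set of $h$ such that $|\varphi^w(hb)|>\epsilon$ or $|\varphi^w(khb)|>\epsilon$ for some $b\in J$ and some $\varphi$ as above. It is negligible by (B3). Let $h\notin\cN$ and choose $h'=hb$ with $|f^a(h')|>a$. Then $|f(h')|>a/2$ and $|\varphi(kh')-\varphi(h')|\leq3\epsilon$ for each $\varphi$, so that
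\[
\frac a2\,|\beta_j(kh')-\beta_j(h')|\leq|f_j(kh')-f_j(h')|+|f(kh')-f(h')|\leq6\epsilon .
\]
Hence $|zh'|\leq C_1\epsilon$ and $|zh|=|zh'b^{-1}|\leq C_2\epsilon$, with constants depending only on $a$, $J$, the basis and the norm. It remains to take $\epsilon$ so small that $C_2\epsilon\leq\delta$.
\end{proof}

We apply this lemma first to cyclic groups. Let $\gamma\in\Go$ have infinite order on $V$, and identify $\langle\gamma\rangle$ with $\Z$. Let $U^s$ be the space of forms vanishing on $V^+(\gamma)\oplus V^0(\gamma)$. For $s\in U^s$, the sequence $s\gamma^n$ decays exponentially as $n\to+\infty$. Let $U^c$ be the space of forms $c$ such that $(c\gamma^n)_{n\in\Z}$ is bounded. These forms vanish on $V^+(\gamma)\oplus V^-(\gamma)$. By the Jordan normal form, the forms with bounded forward orbit are those in $U^s\oplus U^c$.

For $c\in U^c$ and $w\in\Lambda$, the sequence $c(\gamma^nw)$ is the transform of a finitely supported measure. Exponentiating in the Banach algebra of discrete measures, we get
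\begin{equation}\label{eq:discrete}
e(c(\gamma^nw))=\hat\chi_{c,w}(n)\qquad\text{for a discrete measure }\chi_{c,w}.
\end{equation}

We shall use the theorem of F.~and M.~Riesz \cite[Section 8.2]{Rudin}: a measure on the circle whose transform vanishes on a half-line is absolutely continuous. Subtracting an $L^2$ function, one sees that the same holds if the transform is square-summable on a half-line.

\begin{lemma}\label{lem:stable}
Let $z$ be $\langle\gamma\rangle$-regular. Suppose that $n_k\to+\infty$ and that $z\gamma^{n_k}$ converges modulo $U_\Z$ to $s+c$, with $s\in U^s$ and $c\in U^c$. Then $s=0$.
\end{lemma}
\begin{proof}
Let $(w_j)$ be a basis of $\Lambda$. By regularity there are measures $\mu,\mu_j$ such that $\mu$ has an atom and
\[
\hat\mu_j(n)=\hat\mu(n)\,e(z(\gamma^nw_j))\qquad(n\in\Z).
\]
Put $\varrho=|\mu|+\sum_j|\mu_j|$. Along a subsequence, $\zeta^{n_k}$ converges weakly in $L^2(\varrho)$ to a bounded function $\Psi$. By the Riemann--Lebesgue lemma, $\Psi$ vanishes almost everywhere for the absolutely continuous part of $\varrho$, while $|\Psi|=1$ at each atom. Thus $\mu'=\Psi\mu$ and $\mu_j'=\Psi\mu_j$ are singular (this is Helson's translation lemma), and $\mu'$ has an atom. Replacing $n$ by $n+n_k$ and passing to the limit gives
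\[
\hat\mu_j'(n)=\hat\mu'(n)\,e\big((s+c)(\gamma^nw_j)\big).
\]
By \eqref{eq:discrete}, the measure $\mu_j'-\chi_{c,w_j}*\mu'$ is singular, and its transform is
\[
\hat\mu'(n)\,e(c(\gamma^nw_j))\,\big(e(s(\gamma^nw_j))-1\big).
\]
This decays exponentially as $n\to+\infty$. So the measure is also absolutely continuous, and hence zero. It follows that $s\gamma^n\in U_\Z$ whenever $\hat\mu'(n)\neq0$. By (B4) this happens for arbitrarily large $n$. Since $s\gamma^n\to0$, we conclude that $s=0$.
\end{proof}

\begin{prop}\label{prop:cyclic}
Let $\gamma\in\Go$ and let $x\in U$ be $\langle\gamma\rangle$-regular. Then there are $q_+,q_-\in U_\Q$ such that
\begin{equation}\label{eq:qpm}
x=q_+\text{ on }V^+(\gamma),\qquad x=q_-\text{ on }V^-(\gamma),\qquad q_+=q_-\text{ on }V^0(\gamma).
\end{equation}
\end{prop}
\begin{proof}
We may assume that $\gamma$ has infinite order on $V$, since otherwise $V^\pm(\gamma)=0$. Choose a norm on $U$ for which $\gamma$ is an isometry of $U^c$. Let $C\geq1$ bound the operator norms of $\gamma^{\pm1}$, and choose $r>0$ such that the nonzero elements of $U_\Z$ have norm $>(C+1)r$. If $\|y\|\leq r$ and $|y\gamma|\leq r$, then $\|y\gamma\|\leq r$. Thus a forward orbit which stays within distance $r$ of $U_\Z$ lifts to a bounded orbit, and we obtain
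\begin{equation}\label{eq:lift}
|y\gamma^n|\leq r\ \text{ for all }n\geq0\quad\Longrightarrow\quad y\in U_\Z+s+c,\quad s\in U^s,\ c\in U^c,\ \|c\|\leq r .
\end{equation}

By Lemma \ref{lem:periods} there is $m\neq0$ such that $z=x\gamma^m-x$ is regular and
\[
\cN=\{n\in\Z\mid|z\gamma^n|>r/2\}
\]
is negligible. In particular every right half-line contains arbitrarily long intervals disjoint from $\cN$, and there is $L$ such that $\cN$ contains no interval $[n,n+L]$.

We claim that $|z\gamma^n|\leq r$ for all large $n$. If not, by looking at the last violation before a long interval disjoint from $\cN$, we find $n_k\to+\infty$ with
\[
|z\gamma^{n_k-1}|>r,\qquad |z\gamma^n|\leq r\quad\text{for }n_k\leq n\leq n_k+k .
\]
Let $y$ be a limit point of $z\gamma^{n_k}$ modulo $U_\Z$. By \eqref{eq:lift} and Lemma \ref{lem:stable}, $y\in U_\Z+c$ with $c\in U^c$ and $\|c\|\leq r$. So $|y\gamma^n|=\|c\|$ for all $n\in\Z$. But $|y\gamma^{-1}|\geq r$, whereas $|y\gamma^n|\leq r/2$ for some $n\in[0,L]$. This contradiction proves the claim.

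The same argument applies to $\gamma^{-1}$, with the same $z$. By \eqref{eq:lift} we can therefore write
\[
z=p_++s_++c_+=p_-+s_-+c_-,
\]
where $p_\pm\in U_\Z$, $c_\pm\in U^c$, $\|c_\pm\|\leq r$, and $s_\pm$ vanishes on $V^\pm(\gamma)\oplus V^0(\gamma)$.

Let us show that $c_+=c_-$. Given $w\in\Lambda$, choose $f\in B(\Z)$ with $f^a(0)\neq0$ such that $f(n)e(z(\gamma^nw))$ belongs to $B(\Z)$. The two sequences
\[
f(n)\big(e(z(\gamma^nw))-e(c_\pm(\gamma^nw))\big)
\]
belong to $B(\Z)$ and tend to $0$ as $n\to\pm\infty$ respectively. Apply (B4) to each, subtract, and evaluate at $n=0$. By (B1) and \eqref{eq:discrete} we get
\[
f^a(0)\big(e(c_+(w))-e(c_-(w))\big)=0 .
\]
Hence $c_+-c_-\in U_\Z$. Its norm is at most $2r$, so it is zero. It follows that $z$ satisfies \eqref{eq:qpm} with $q_\pm=p_\pm$.

The forms satisfying \eqref{eq:qpm} for some $q_\pm$ make up a $\gamma$-invariant $\Q$-vector space $\cX$, and we have shown that $x(\gamma^{|m|}-1)\in\cX$. Let $P$ be the characteristic polynomial of $\gamma$ on $V$ with its cyclotomic factors removed. The form $xP(\gamma)$ vanishes on $V^+(\gamma)\oplus V^-(\gamma)$, so it belongs to $\cX$. As $P$ and $X^{|m|}-1$ are coprime in $\Q[X]$, we obtain $x\in\cX$.
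\end{proof}

It remains to verify the additional hypothesis of Proposition \ref{prop:glue}. We need two classical results. The first is due to Tits \cite[Theorem 3]{Tits}: in characteristic zero, a Zariski dense subgroup of a connected semisimple group contains a finitely generated Zariski dense subgroup. The second is Furstenberg's theorem \cite{Fur}, see \cite[Chapter 4]{BQ}. Let $\kappa_0$ be a finitely supported symmetric probability measure on $\SL(n,\R)$, whose support generates an unbounded group with all its subgroups of finite index irreducible. Then $\frac1k\int\log\|hy\|\,d\kappa_0^{*k}(h)$ converges to a positive constant, uniformly over unit vectors $y$.

\begin{prop}\label{prop:walk}
Assume that $\Gamma_V$ is not abelian. Then there is a subgroup $H\subset\Go$ such that every $H$-regular form is rational along the subspace $V''$ of \eqref{eq:Delta}.
\end{prop}
\begin{proof}
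By the theorem of Tits there is a finitely generated $H\subset\Go$ whose image in $\GL(V)$ lies in $\Delta$ and is Zariski dense in $G'$. Write $U=U'\oplus U''$, where $U'$ consists of the forms vanishing on $V''$ and $U''$ of those vanishing on $V'$. The group $H$ is bounded on $U'$. The space $U''$ is a direct sum of $\Delta$-irreducible subspaces $U_i$.

Since $G'$ is connected and semisimple, $H$ acts on each $U_i$ with determinant one, and its subgroups of finite index act irreducibly. It is also unbounded on $U_i$, because an inner product preserved by $H$ would be preserved by $\Delta$. We use on $U$ the maximum of an $H$-invariant norm on $U'$ and of norms on the $U_i$.

Let $\kappa_0$ be uniform on a finite symmetric generating set of $H$ containing the identity. By Furstenberg's theorem, a sufficiently high convolution power $\kappa$ of $\kappa_0$ satisfies
\begin{equation}\label{eq:expand}
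\int\log\|yh\|\,d\kappa(h)\geq\log\|y\|+1
\end{equation}
for all nonzero $y$ in each $U_i$. Considering the component of largest norm, we see that \eqref{eq:expand} holds for all nonzero $y\in U''$.

Let $C\geq1$ bound the norms of $h^{\pm1}$ for $h$ in the support of $\kappa$, and choose $r>0$ such that the nonzero elements of $U_\Z$ have norm $>3Cr$. The set
\[
\mathcal Z=U_\Z+\{y\in U'\mid\|y\|\leq r\}
\]
is closed and $H$-invariant. The function $D(y)=\dist(y,\mathcal Z)$ is $U_\Z$-periodic and bounded. For $h$ in the support of $\kappa$ it satisfies $D(yh)\geq D(y)/C$. If $\|y\|\leq r$ and $y''$ is the component of $y$ in $U''$, then $D(y)=\|y''\|$ and $D(yh)=\|y''h\|$, by the choice of $r$. For $y\notin\mathcal Z$ we therefore have
\[
\int\log D(yh)\,d\kappa(h)-\log D(y)\geq\begin{cases}1&\text{if }|y|\leq r,\\-\log C&\text{otherwise.}\end{cases}
\]

Suppose that $z\notin\mathcal Z$ and that $\cN=\{h\in H\mid|zh|>r\}$ is negligible. The real numbers $a_n=\int\log D(zh)\,d\kappa^{*n}(h)$ are bounded above and satisfy
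\[
a_{n+1}\geq a_n+1-(1+\log C)\,\kappa^{*n}(\cN).
\]
By \eqref{eq:negligible} they tend to $+\infty$, a contradiction. So negligibility of $\cN$ forces $z\in\mathcal Z$.

Now let $x$ be $H$-regular. By Lemma \ref{lem:periods} and what we have just proved, the class of $x$ in $U/(U_\Q+U')$ is fixed by a subgroup $H_1$ of finite index in $H$. The image of $H_1$ is Zariski dense in $G'$, so $U_\Q$ is a completely reducible $\Q[H_1]$-module. The vectors of $U_\Q$ fixed by $H_1$ are those fixed by $\Delta$. They form a proper $\Go$-invariant subspace, which must be zero. As a $\Q[H_1]$-module, $U=U_\Q\otimes_\Q\R$ is a direct sum of copies of $U_\Q$, so none of its quotients has a nonzero fixed vector. We conclude that $x\in U_\Q+U'$, as claimed.
\end{proof}

The main theorem now follows by combining these results.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If an exceptional subspace exists, Proposition \ref{prop:gauss} or Proposition \ref{prop:riesz} gives an invariant state different from $\tau$.

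Conversely, let $\omega$ be a $\Gamma$-invariant state with $\omega(W_v)\neq0$ for some $v\neq0$, and let $V$ be a minimal subspace in the rational span of $\Go v$. We show that $V$ is exceptional. Let $u\in\Lambda$ and put $x=\Theta(u,\cdot)\in U$. By Proposition \ref{prop:regular}, for each subgroup $H\subset\Go$ a positive integer multiple of $x$ is $H$-regular. The conclusions of Propositions \ref{prop:cyclic} and \ref{prop:walk} are preserved under division by an integer. Hence $x$ satisfies \eqref{eq:qpm} for every $\gamma\in\Go$, and it is rational along $V''$ if $\Gamma_V$ is not abelian.

If $\Gamma_V$ is not virtually cyclic, Proposition \ref{prop:glue} shows that $x$ is rational along $V_u$. Since $u$ is arbitrary, (E1) holds. If $\Gamma_V$ is finite, (E1) holds trivially.

In the remaining case $\Gamma_V$ is virtually cyclic and contains an element $A$ of infinite order. If $A$ is hyperbolic on $V$, then \eqref{eq:qpm} gives (E2). Otherwise $V^0(A)$ is a nonzero invariant subspace, and Lemma \ref{lem:rational} shows that $q_+=q_-$ in \eqref{eq:qpm}. By \eqref{eq:rankone}, $x$ is then rational along $V_u$, and (E1) holds.
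\end{proof}

\end{document}
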